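# Massey Products of Bounded Order and Deformations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An infinitesimal deformation has to pass infinitely many obstructions before it becomes a formal one. Fuchs and Lang [FL] described these obstructions as Massey products attached to the base $S$. By their Theorem 4.2, an infinitesimal deformation $a$ of a Lie algebra is the differential of a deformation with base $S$ exactly when the Massey $S$-products of $-\frac12a$ are trivial. For $S=\mathbb K[[t]]$ this asks for an infinite sequence of cochains making all Massey powers vanish together. We show that one Massey power, of explicit and singly exponential order, is enough. Throughout, $\mathbb K$ is any field of characteristic zero.

**Main Theorem.** *Let $L$ be a differential graded Lie algebra (DGLA) with $m=\dim L^1/\delta L^0<\infty$ and $h=\dim H^1\ge1$. A class $c\in H^1$ is the differential of a formal deformation if and only if its Massey power of order*
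$$r=2^m\,(64\cdot3^h m^3)^h$$
*contains zero. No order smaller than $2^{m-h+1}$ works for all such $L$. For Lie algebras of dimension at most $n$, where $n\ge38$, the least order which always works lies between $2^{\lfloor (n-7)/31\rfloor}$ and $2^{n^6}$.*

So the optimal order is $2^{(1+o(1))m}$ when $h=o(\sqrt m)$, and $2^{\Theta(m)}$ when $h=O(\sqrt m)$. We prove a similar criterion for a class of singular curves which includes all the curve bases in the examples of [FL].

That some finite order suffices follows from Greenberg's approximation theorem [Gr]. The best general effective form of that theorem known to me is due to Rond [Ro1, Theorem 3.1] (see also [Ro2]). For equations of degree $d$ in $m$ unknowns, his bound is a polynomial in $d$ whose degree is exponential in $m$. It gives a doubly exponential order in our problem. The $p$-adic bound of Chistov and Karpinski [CK] is also doubly exponential. Bounds of size $d^m$ follow from the Łojasiewicz inequality of [JKS] if fractional powers of $t$ are allowed, but such solutions give only singular deformations. Our central result, Theorem 3.1, is a singly exponential form of Greenberg's theorem in which the exponent of $d$ is optimal.

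Several ideas in the proof are borrowed. Induction on dimension through the singular locus goes back to [Gr], and smooth covers of controlled degree were constructed by Chistov [Chi]. Multiplier ideals were used for degree bounds by Ein and Lazarsfeld [EL], and for extracting roots effectively by Siu [Si]. We cut down log canonical centers in the manner of Angehrn and Siu [AS], using the usual tie-breaking perturbations.

Section 2 fixes the definitions and gives the examples behind the lower bounds. Section 3 contains the approximation theorem. In Section 4 we apply it to deformations, and Section 5 states what is left open.

## 2. Examples

**2.1.** Let $L$ be a DGLA with differential $\delta$ and cohomology $H$. Let $S$ be a complete local Noetherian $\mathbb K$-algebra with maximal ideal $\mathfrak m$ and residue field $\mathbb K$. A *deformation with base $S$* is a solution $\gamma\in L^1\widehat\otimes\,\mathfrak m$ of
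$$\delta\gamma+\tfrac12[\gamma,\gamma]=0.\tag{1}$$
Its *differential* is the induced map $a\colon(\mathfrak m/\mathfrak m^2)^*\to H^1$. In the terminology of [FL], a solution with differential $a$ exists when $-\frac12a$ satisfies the *condition of triviality of Massey $S$-products*. For $L^i=C^{i+1}(\mathfrak g;\mathfrak g)$, the solutions are the deformations of the Lie algebra $\mathfrak g$ [FL, Proposition 4.1].

For $c\in H^1$ we write $\langle c\rangle_r\ni0$ if (1) has a solution $t\gamma_1+\dots+t^r\gamma_r$ modulo $t^{r+1}$ with $\gamma_1\in c$. This is the Massey power of [FL, 2.2]. We call $c$ *integrable* if it is the differential of a deformation with base $\mathbb K[[t]]$.

**2.2.** Let $L=L^1\oplus L^2$, with bases $e_1,\dots,e_m$ and $\varepsilon_1,\dots,\varepsilon_m$. Put $\delta e_1=0$, $\delta e_{i+1}=-\varepsilon_i$ and $[e_i,e_i]=2\varepsilon_i$, and let the other brackets vanish. Then $H^1=\mathbb Ke_1$, and for $\gamma=\sum y_ie_i$ equation (1) reads
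$$y_2=y_1^2,\quad\dots,\quad y_m=y_{m-1}^2,\quad y_m^2=0.\tag{2}$$
The only solution in $\mathbb K[[t]]$ is zero, while $y_i=t^{2^{i-1}}$ is a solution modulo $t^{2^m}$. Thus $e_1$ is not integrable, but $\langle e_1\rangle_r\ni0$ for all $r<2^m$.

Now start with $m-h+1$ in place of $m$, and add $h-1$ central cocycles to $L^1$. This gives the lower bound $2^{m-h+1}$ of the Main Theorem.

**2.3.** The same phenomenon occurs for Lie algebras. The construction encodes (2) by incidence conditions, in the spirit of the universality theorems of Mnëv and Vakil [Va]. It uses a torus to control all deformations, as in [CP].

**Proposition 2.1.** *For every $p\ge1$ there are a Lie algebra $\mathfrak g$ of dimension $31p+7$ and a nonintegrable class $c\in H^2(\mathfrak g;\mathfrak g)$ with $\langle c\rangle_r\ni0$ for all $r<2^p$.*

**Proof.** Consider a matrix with rows $u_0,\dots,u_p,u_*$ and columns $w_0,\dots,w_p$, $w'_0,\dots,w'_{p-1}$, $w_*$. Put $\tau_i=t^{2^i}$. For each $i=0,\dots,p-1$, fill in four $2\times2$ blocks as follows.

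| rows | columns | entries |
|---|---|---|
| $u_i,\ u_*$ | $w_i,\ w_{i+1}$ | $(\tau_i,1)^T(1,1)$ |
| $u_i,\ u_{i+1}$ | $w_i,\ w_*$ | $(1,1)^T(\tau_i,1)$ |
| $u_{i+1},\ u_*$ | $w_i,\ w'_i$ | $(\tau_i,1)^T(1,1)$ |
| $u_i,\ u_{i+1}$ | $w'_i,\ w_{i+1}$ | $(1,\tau_i)^T(1,\tau_i)$ |

The blocks agree on common cells, and the cell $(u_i,w_i)$ contains $\tau_i$.

Form a directed graph whose vertices are the rows, the blocks, the columns, and one more vertex $\infty$. Draw the following arrows:

- $u\to b$ and $b\to w$ for each row $u$ and each column $w$ of a block $b$;
- $u\to w$ for each filled cell except $(u_p,w_p)$;
- $x\to\infty$ for each vertex $x\ne\infty$.

There are $16p+(8p+2)+(7p+4)$ arrows. Number the vertices $1,2,\dots$ increasingly along arrows, and give the arrow $x\to y$ the weight $4^y-4^x$. The weights are positive and distinct. By uniqueness of expansions in base 4, a sum of two weights is a weight only for two consecutive arrows $x\to y\to z$ and an arrow $x\to z$.

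Take a vector space with basis $\xi$ and $e_{xy}$, one $e_{xy}$ for each arrow. Let $\operatorname{ad}\xi$ multiply $e_{xy}$ by its weight. Put
$$[e_{ub},e_{bw}]=\mu_{ubw}e_{uw},\qquad [e_{xy},e_{y\infty}]=X_{xy}e_{x\infty},$$
and let all brackets not determined by these and skew symmetry vanish. For the missing arrow we use the conventions $e_{u_pw_p}=0$ and $X_{u_pw_p}=0$. The only paths of length three are $u\to b\to w\to\infty$. So the Jacobi identity is equivalent to
$$\mu_{ubw}X_{uw}=X_{ub}X_{bw}\tag{3}$$
for all cells $(u,w)$ of all blocks $b$.

Set $\mu_{ubw}=1$, and read $X_{ub}$, $X_{bw}$, $X_{uw}$ from the two factors and their product in the table. Then (3) holds, except at the cell $(u_p,w_p)$, where the error is $t^{2^p}$. Setting $t=0$ defines $\mathfrak g$. The coefficient of $t$ defines a class $c$ with $\langle c\rangle_r\ni0$ for $r<2^p$.

For a 2-cochain $\gamma$, let $\varphi(\gamma)$ be the coefficient of $e_{u_0\infty}$ in $\gamma(e_{u_0w_0},e_{w_0\infty})$. These two vectors commute in $\mathfrak g$, and the weight spaces are one-dimensional. Hence $\varphi$ vanishes on coboundaries. Also $\varphi(c)=1$.

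Consider any formal deformation of $\mathfrak g$. The deformed operator $\operatorname{ad}\xi$ has distinct eigenvalues modulo $t$. By Hensel's lemma it has an eigenbasis congruent to the original basis, and passing to this basis does not change the differential. Since $\operatorname{ad}\xi$ is a derivation, the brackets of the $e_{xy}$ again have the form above, with coefficients in $\mathbb K[[t]]$ satisfying (3).

The $\mu_{ubw}$ are units, and so are the entries $X_{uw}$ which were equal to 1. By (3), each block of the matrix $(\mu_{ubw}X_{uw})$ has determinant zero. The first three blocks show that $X_{u_iw_{i+1}}$ and $X_{u_{i+1}w'_i}$ are unit multiples of $X_{u_iw_i}$. The fourth then shows that $X_{u_{i+1}w_{i+1}}$ is a unit multiple of $X_{u_iw_i}^2$. Since $X_{u_pw_p}=0$, we get $X_{u_0w_0}=0$. So $\varphi$ vanishes on the differential of the deformation, which therefore is not $c$. ∎

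## 3. The approximation theorem

**3.1. Statement.** For integers $1\le h\le m$ and $d\ge2$ put
$$N(m,h,d)=d^m\bigl(64\cdot3^hm^3\lceil\log_2d\rceil\bigr)^h.$$

**Theorem 3.1.** *Let $I\subset R=\mathbb K[y_1,\dots,y_m]$ be generated by polynomials $f_i$ of degree at most $d$. Let $x\in\mathbb K[[t]]^m$, and suppose that the Jacobian matrix of the $f_i$ at $x(0)$ has rank at least $m-h$. Let $N=N(m,h,d)$, and let $e\ge1$ be an integer. If $f_i(x)\equiv0\pmod{t^{Ne}}$ for all $i$, then $I$ has a zero $w\in\mathbb K[[t]]^m$ with $w\equiv x\pmod{t^{e+1}}$.*

**Remark.** The rank condition is empty for $h=m$. For fixed $m$ we have $N=d^{m+o(1)}$. The analogue of (2) with $d$-th powers, and $x_i=t^{ed^{i-1}}$, shows that $N$ cannot be replaced by $d^m$, even for $h=1$.

For $g\in R$ put $v(g)=\operatorname{ord}_tg(x)$. For an ideal, $v$ denotes the minimum over its elements. This minimum is attained on any generating set, and it is additive on products of ideals. Put
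$$D=3^h(m+1)d.$$

**Definition.** A real number $\nu\ge1$ is a *gap* if no polynomial $g$ of degree at most $D$ satisfies $\nu<v(g)\le3\nu$.

**Proposition 3.2.** *Let $I$ and $x$ satisfy the degree and rank conditions of Theorem 3.1. If $\nu$ is a gap and $v(I)>\nu$, then $I$ has a zero $w\in\mathbb K[[t]]^m$ with $\operatorname{ord}_t(w-x)>\nu$.*

We first deduce the theorem. The proof of Proposition 3.2 is given in 3.4.

**3.2. Proof of Theorem 3.1.** Choose $m-h$ of the $f_i$ with independent differentials at $x(0)$. By Hensel's lemma we may change $x$ by a multiple of $t^{Ne}$ so that these equations hold exactly. Then $x$ lies on the component $Y$ of their zero set which passes through the smooth rational point $x(0)$. This variety is geometrically integral, of dimension $h$ and of degree at most $d^{m-h}$.

By Chardin's bound [Cha], the polynomials of degree at most $k$ span a space of dimension at most $\deg Y\cdot\binom{k+h}h$ on $Y$. Polynomials with distinct finite values of $v$ are linearly independent on $Y$. Hence, in degree at most $k$, the function $v$ takes at most $d^{m-h}(k+1)^h$ finite values.

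By Proposition 3.2 it is enough to find a gap in $[e,Ne)$. Suppose there is none. Then for every $T\in[3e,3Ne)$ some polynomial $g$ of degree at most $D$ satisfies $T/3<v(g)\le T$. Replace $T$ by $T-v(g)<\frac23T$, and repeat until the remainder is less than $3e$. If $(3/2)^q\ge N$, this takes at most $q$ steps. Multiplying the polynomials used, we obtain one of degree at most $qD$ whose value lies in $(T-3e,T]$. The choices $T=0,3e,\dots,3(N-1)e$ give $N$ distinct values, the first coming from the constant 1. Therefore
$$N\le d^{m-h}(qD+1)^h.$$

Write $\ell=\lceil\log_2d\rceil$ and $M=64\cdot3^hm^3\ell$, so that $N=d^mM^h$. We have $\log_2M\le12m\ell$, and so $\log_2N\le13m^2\ell$. Thus we may take $q=26m^2\ell$. Then $qD+1\le52\cdot3^hm^3\ell d+1<Md$, which gives $N<N$. ∎

**3.3. Multiplier ideals.** A *$\mathbb Q$-ideal* in a polynomial ring is a formal product $\mathfrak a=\prod\mathfrak c_i^{\lambda_i}$ of nonzero ideals with rational exponents $\lambda_i\ge0$. Its degree is $\sum\lambda_i\deg\mathfrak c_i$, where $\deg\mathfrak c$ is the least $k$ such that $\mathfrak c$ is generated in degrees at most $k$.

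For a prime divisor $E$ over affine space, let $A(E)$ be its log discrepancy. The multiplier ideal is
$$\mathcal J(\mathfrak a)=\{g:\ \operatorname{ord}_Eg>\operatorname{ord}_E\mathfrak a-A(E)\ \text{ for all }E\}.$$
It suffices to test the divisors on one log resolution. The following facts are immediate:

- Increasing the orders of $\mathfrak a$ decreases $\mathcal J(\mathfrak a)$, and $\mathcal J((g))=(g)$.
- For an ideal $\mathfrak c$ and $0<\eta\le1$ we have $\mathfrak c\,\mathcal J(\mathfrak a)\subset\mathcal J(\mathfrak a\mathfrak c^\eta)$.
- The function $\lambda\mapsto\mathcal J(\mathfrak a\mathfrak c^\lambda)$ is a right continuous step function, with a discrete set of rational jumps.

We use four published results. They are stated over $\mathbb C$ in the references. They hold over any field of characteristic zero, because multiplier ideals commute with extension of the ground field.

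**(M1)** *$\mathcal J(\mathfrak a)$ is generated by polynomials of degree at most $\deg\mathfrak a$.* Indeed, homogenize the generators. Nadel vanishing on $\mathbb P^m$ gives $H^i(\mathcal J(k))=0$ for $i>0$ and $k>\deg\mathfrak a-m-1$. So $\mathcal J$ is $\lfloor\deg\mathfrak a\rfloor$-regular. See [La, §9.4].

**(M2)** *In $m$ variables, $\mathcal J(\mathfrak c^m)\subset\mathfrak c$.* This is Skoda's theorem [La, §9.6].

**(M3)** *$\mathcal J\bigl(\mathfrak a(\mathfrak c_1+\mathfrak c_2)^{\lambda_1+\lambda_2}\bigr)\subset\mathcal J(\mathfrak a\mathfrak c_1^{\lambda_1})+\mathcal J(\mathfrak a\mathfrak c_2^{\lambda_2})$.* This follows from the summation formula of Mustață, Takagi and Jow–Miller [JM, Corollary 2]. That formula expresses the left side as the sum of the ideals $\mathcal J(\mathfrak a\mathfrak c_1^{\alpha}\mathfrak c_2^{\beta})$ with $\alpha+\beta=\lambda_1+\lambda_2$.

**(M4)** *Multiplier ideals commute with adjoining variables and with localization. If $\mathfrak a$ and $\mathfrak b$ involve disjoint sets of variables, then $\mathcal J(\mathfrak a\mathfrak b)=\mathcal J(\mathfrak a)\mathcal J(\mathfrak b)$.* See [La, §9.5].

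**3.4. Proof of Proposition 3.2.** Fix the gap $\nu$. By (M1),
$$\deg\mathfrak a\le D\ \text{ and }\ v(\mathcal J(\mathfrak a))>\nu\quad\Longrightarrow\quad v(\mathcal J(\mathfrak a))>3\nu.\tag{4}$$

**Definition.** A nonzero prime $\mathfrak p\subset R$ is a *center of degree less than $\rho$* if $v(\mathfrak p)>2\nu$ and there is a number $\rho'<\rho$ with the following property. For every rational $\eta>0$ there is a $\mathbb Q$-ideal $\mathfrak b$ with
$$\deg\mathfrak b\le\rho',\qquad v(\mathcal J(\mathfrak b))\le\nu,\qquad\mathcal J(\mathfrak b\mathfrak p^\eta)\subset\mathfrak p.\tag{5}$$

Lemma 1 produces centers. Lemma 2 attaches to a center a polynomial $Q$ which plays the role of a Jacobian determinant but has smaller degree. According to the size of $v(Q)$, Lemma 3 gives a solution or Lemma 4 gives a center of smaller dimension.

**Lemma 1.** *Let $\mathfrak a$ be a $\mathbb Q$-ideal and $\mathfrak c$ a nonzero ideal. Suppose that $\deg(\mathfrak a\mathfrak c^{\lambda_1})<\rho\le D$ and*
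$$v(\mathcal J(\mathfrak a))\le\nu<v(\mathcal J(\mathfrak a\mathfrak c^{\lambda_1})).$$
*Then $\mathfrak c$ is contained in a center of degree less than $\rho$.*

**Proof.** Let $\lambda\in(0,\lambda_1]$ be the least number with $v(\mathcal J(\mathfrak a\mathfrak c^\lambda))>\nu$. On a log resolution of $\mathfrak a$ and $\mathfrak c$, let $E_1,\dots,E_s$ be the divisors satisfying
$$\operatorname{ord}_E\mathfrak c>0,\qquad\operatorname{ord}_E(\mathfrak a\mathfrak c^\lambda)\ge A(E).$$
The primes $\mathfrak p_i=\{g:\operatorname{ord}_{E_i}g>0\}$ contain $\mathfrak c$.

Choose a rational $\theta\in(0,1]$ so small that $\deg\bigl(\mathfrak a\mathfrak c^\lambda\mathfrak p_1^\theta\cdots\mathfrak p_s^\theta\bigr)<\rho$. Then choose a rational $\epsilon\in(0,\lambda)$ with $\epsilon\operatorname{ord}_{E_i}\mathfrak c\le\theta$ for all $i$. Put
$$\mathfrak b_j=\mathfrak a\mathfrak c^{\lambda-\epsilon}\mathfrak p_1^\theta\cdots\mathfrak p_j^\theta\qquad(0\le j\le s).$$
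Every divisor $E$ of the resolution either imposes no condition on $\mathcal J(\mathfrak a\mathfrak c^\lambda)$, or satisfies $\operatorname{ord}_E\mathfrak b_s\ge\operatorname{ord}_E(\mathfrak a\mathfrak c^\lambda)$. Hence $\mathcal J(\mathfrak b_s)\subset\mathcal J(\mathfrak a\mathfrak c^\lambda)$, and so $v(\mathcal J(\mathfrak b_s))>\nu$. On the other hand, $v(\mathcal J(\mathfrak b_0))\le\nu$ by the choice of $\lambda$. By (4), there is an index $j$ with
$$v(\mathcal J(\mathfrak b_{j-1}))\le\nu,\qquad v(\mathcal J(\mathfrak b_j))>3\nu.$$
Since $\mathfrak p_j\mathcal J(\mathfrak b_{j-1})\subset\mathcal J(\mathfrak b_j)$, we get $v(\mathfrak p_j)>2\nu$.

Given $\eta>0$, take $\mathfrak b=\mathfrak a\mathfrak c^{\lambda-\epsilon'}$, where $0<\epsilon'<\lambda$ and $\epsilon'\operatorname{ord}_{E_j}\mathfrak c\le\eta$. Then $\operatorname{ord}_{E_j}(\mathfrak b\mathfrak p_j^\eta)\ge A(E_j)$, so $\mathcal J(\mathfrak b\mathfrak p_j^\eta)\subset\mathfrak p_j$. Thus (5) holds for $\mathfrak p_j$, with $\rho'=\deg(\mathfrak a\mathfrak c^\lambda)$. ∎

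Now let $\mathfrak p$ be a center of degree less than $\rho$. By Noether normalization, choose linear coordinates $(z,u)$ such that $R/\mathfrak p$ is a finite extension of the polynomial ring $\mathbb K[z]$. Let $u'$ be a second copy of the variables $u$. In $\widetilde R=\mathbb K[z,u,u']$, a dash on an ideal or a polynomial denotes the substitution of $u'$ for $u$. Put $\mathfrak q=\mathfrak p\widetilde R+\mathfrak p'\widetilde R$.

**Lemma 2.** *There is a polynomial $B\in\widetilde R$ of degree less than $2\rho$ such that $Q=B(z,u,u)$ does not belong to $\mathfrak p$, and*
$$(u_i-u_i')B\in\mathfrak q\quad\text{for all }i.\tag{6}$$

**Proof.** Let $\mathfrak P$ be the kernel of the map $\widetilde R\to R/\mathfrak p$ given by $u'\mapsto u$. Let $P_i\in\mathbb K[z][T]$ be the minimal polynomial of $u_i$ modulo $\mathfrak p$, and put
$$G=\prod_i\frac{P_i(u_i)-P_i(u_i')}{u_i-u_i'}.$$
Then $(u_i-u_i')G\in\mathfrak q$, and $G\notin\mathfrak P$ by separability. We need no bound on $\deg G$.

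Choose a rational $\eta\in(0,\frac12]$ with $\rho'+\eta\deg G<\rho$, and take $\mathfrak b$ as in (5). Put
$$\mathfrak d=\mathfrak b\,\mathfrak b'\,(G)^{2\eta},$$
a $\mathbb Q$-ideal of degree less than $2\rho$.

Since $v(\mathcal J(\mathfrak b))\le\nu<v(\mathfrak p)$, there is a polynomial $g\in\mathcal J(\mathfrak b)\setminus\mathfrak p$. Apply (M4) over the field $\mathbb K(z)$. It gives a nonzero $\psi\in\mathbb K[z]$ with $\psi gg'\in\mathcal J(\mathfrak b\mathfrak b')$. Then $\psi gg'G$ belongs to $\mathcal J(\mathfrak d)$ and not to $\mathfrak P$. By (M1), some $B\in\mathcal J(\mathfrak d)$ of degree less than $2\rho$ lies outside $\mathfrak P$. This means that $Q\notin\mathfrak p$.

Finally, by $(u_i-u_i')G\in\mathfrak q$, (M3), (M4) and (5),
$$(u_i-u_i')B\in\mathcal J\bigl(\mathfrak d\,(u_i-u_i')^{2\eta}\bigr)\subset\mathcal J(\mathfrak b\mathfrak b'\mathfrak q^{2\eta})\subset\mathcal J(\mathfrak b\mathfrak p^\eta)\widetilde R+\mathcal J(\mathfrak b\mathfrak p^\eta)'\widetilde R\subset\mathfrak q.$$
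This proves (6). ∎

The next lemma is a variant of Krasner's lemma.

**Lemma 3.** *If $v(Q)\le\nu$, then $\mathfrak p$ has a zero $w\in\mathbb K[[t]]^m$ with $\operatorname{ord}_t(w-x)>\nu$.*

**Proof.** Let $\Lambda$ be the integral closure of $\mathbb K[z]$ in an algebraic closure of $\mathbb K(z)$. Let $\sigma_1,\sigma_2,\dots$ be the finitely many $\mathbb K[z]$-embeddings of $R/\mathfrak p$ into $\Lambda$. Put
$$\Gamma=\sum_jB(z,u,\sigma_ju).$$
The coefficients of $\Gamma$, as a polynomial in $u$, are traces of elements integral over $\mathbb K[z]$. So $\Gamma\in R$. By (6), $B(z,\sigma_1u,\sigma_ju)=0$ for $j\ne1$, and hence $\Gamma-Q\in\mathfrak p$. Since $v(\mathfrak p)>2\nu$, it follows that $v(\Gamma)=v(Q)\le\nu$.

Let $\Omega$ be an algebraic closure of $\mathbb K((t))$, with the unique extension of $\operatorname{ord}_t$. Extend the map $z\mapsto z(x)$ to a homomorphism $\Lambda\to\Omega$. Composing it with the $\sigma_j$ gives zeros $w_j\in\Omega^m$ of $\mathfrak p$. They have the same $z$-coordinates as $x$, and all their coordinates have nonnegative order.

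For two points with equal $z$-coordinates, write $B(x,w)$ for $B(z(x),u(x),u(w))$. We have $\Gamma(x)=\sum_jB(x,w_j)$. So some $w=w_j$ satisfies $\operatorname{ord}_tB(x,w)\le\nu$. Evaluating (6) at $(x,w)$ gives
$$\operatorname{ord}_tB(x,w)+\operatorname{ord}_t(x-w)\ge v(\mathfrak p)>2\nu.$$
Thus $\operatorname{ord}_t(x-w)>\nu$.

Suppose that $w$ has a conjugate $\tilde w\ne w$ over $\mathbb K((t))$. Then $\tilde w$ is also a zero of $\mathfrak p$, with the same $z$-coordinates and with $\operatorname{ord}_t(x-\tilde w)>\nu$. By (6), $B(w,\tilde w)=0$. Therefore $Q(x)=B(x,x)-B(w,\tilde w)$ has order greater than $\nu$, a contradiction. So $w$ is defined over $\mathbb K((t))$, and hence over $\mathbb K[[t]]$. ∎

**Lemma 4.** *If $v(Q)>\nu$ and $3\rho\le D$, then $\mathfrak p$ is strictly contained in a center of degree less than $3\rho$.*

**Proof.** Choose a rational $\eta\in(0,1]$ such that
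$$\rho'+\eta\deg\mathfrak p<2\rho,\qquad\rho'+2\rho(1+\eta)<3\rho.$$
Take $\mathfrak b$ as in (5), and put $\mathfrak j=\mathcal J(\mathfrak b\mathfrak p^\eta)$ and $\mathfrak c=\mathfrak j+(Q)$. Then
$$\mathfrak p\,\mathcal J(\mathfrak b)\subset\mathfrak j\subset\mathfrak p.$$
By (M1), $\deg\mathfrak c<2\rho$, so $\deg(\mathfrak b\mathfrak c^{1+\eta})<3\rho$. By (M3),
$$\mathcal J(\mathfrak b\mathfrak c^{1+\eta})\subset\mathcal J(\mathfrak b\mathfrak j^\eta)+\mathcal J((Q))\subset\mathfrak p+(Q).$$
Hence $v(\mathcal J(\mathfrak b))\le\nu<v(\mathcal J(\mathfrak b\mathfrak c^{1+\eta}))$. Lemma 1 gives a center $\mathfrak p_1\supset\mathfrak c$ of degree less than $3\rho$.

The prime $\mathfrak p_1$ contains $\mathfrak p\,\mathcal J(\mathfrak b)$. It does not contain $\mathcal J(\mathfrak b)$, because $v(\mathfrak p_1)>2\nu$. So it contains $\mathfrak p$. The inclusion is strict, since $Q\in\mathfrak p_1\setminus\mathfrak p$. ∎

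We can now finish the proof. We may assume that $I\ne0$. By (M2), $v(\mathcal J(I^m))>\nu$. Lemma 1, with $\mathfrak a=(1)$, $\mathfrak c=I$ and $\lambda_1=m$, gives a center $\mathfrak p_0\supset I$ of degree less than $(m+1)d$.

Suppose that we have centers $\mathfrak p_0\subsetneq\dots\subsetneq\mathfrak p_j$, with $j\le h$ and with $\mathfrak p_j$ of degree less than $3^j(m+1)d$. Let $Q$ be the polynomial attached to $\mathfrak p_j$ by Lemma 2. If $v(Q)\le\nu$, Lemma 3 gives the required zero. If $v(Q)>\nu$ and $j<h$, Lemma 4 extends the chain.

All centers lie in the maximal ideal $\mathfrak m_0$ of the point $x(0)$. By the rank condition, $R/I$ has dimension at most $h$ at that point. So if the chain reaches $j=h$, then $\mathfrak p_h=\mathfrak m_0$. In that case $Q\notin\mathfrak m_0$, so $v(Q)=0$ and Lemma 3 applies. Proposition 3.2 is proved. ∎

## 4. An application to deformations

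**4.1. One-parameter deformations.** In this section $L$ is a DGLA with $m=\dim L^1/\delta L^0<\infty$ and $h=\dim H^1\ge1$. If $H^1=0$, there is nothing to integrate.

**Theorem 4.1.** *A class $c\in H^1$ is integrable if and only if $\langle c\rangle_r\ni0$ for $r=N(m,h,2)$.*

The proof is in 4.3.

**Corollary 4.2.** *Let $\mathfrak g$ be a Lie algebra of dimension at most $n$. A class $c\in H^2(\mathfrak g;\mathfrak g)$ is integrable if and only if $\langle c\rangle_r\ni0$ for $r=2^{n^6}$.*

**Proof.** For $n\le2$ there are no obstructions. For $n\ge3$ put $m_0=n^2(n-1)/2\ge9$. Then $h\le m\le m_0$, and
$$\log_2N(m,h,2)\le7m_0+m_0^2\log_23+3m_0\log_2m_0\le4m_0^2\le n^6.$$
Now apply Theorem 4.1. ∎

Together with 2.2 and Proposition 2.1, these two statements give the Main Theorem.

**4.2. Singular bases.** Let $S$ be a local algebra which is a free $\mathbb K[[t]]$-module with basis $b_1=1,b_2,\dots,b_s$ and has maximal ideal $\mathfrak m=(t,b_2,\dots,b_s)$. Suppose that its structure constants are polynomials in $t$ of degree at most $k$.

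**Example.** The bases $\mathbb K[[t,u]]/(u^2-t^3)$ and $\mathbb K[[t,u]]/(2u^2+t^2u)$ have this form, with $s=2$. In [FL] they govern singular deformations and pairs of tangent deformations.

For $r\ge2$, the finite-dimensional algebra $S_r=S/t^rS$ has the same tangent space as $S$.

**Theorem 4.3.** *An infinitesimal deformation $a\colon(\mathfrak m/\mathfrak m^2)^*\to H^1$ is the differential of a deformation with base $S$ if and only if $-\frac12a$ satisfies the condition of triviality of Massey $S_r$-products for*
$$r=N(ms+1,\ hs+1,\ k+2).$$

For fixed $S$, this order again satisfies $\log r=O(m+h^2+h\log m)$.

**4.3. Proofs of Theorems 4.1 and 4.3.** In both theorems the condition is clearly necessary.

Choose a complement $C$ to $\delta L^0$ in $L^1$. Then $\dim C=m$, and the kernel of $\delta|_C$ has dimension $h$. We use the usual gauge normalization [GM]. Over a finite-dimensional base, the action of $\exp\beta$, with $\beta\in L^0\otimes\mathfrak m^i$, preserves solutions of (1) and their differentials. Modulo $\mathfrak m^{i+1}$ it changes $\gamma$ by $-\delta\beta$. By induction on $i$, every solution over such a base can be moved into $C\otimes\mathfrak m$ without changing its differential.

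For Theorem 4.1, equation (1) on $C$ is a system of degree at most 2 in $m$ unknowns. Its Jacobian at the origin has rank $m-h$. The hypothesis gives a solution modulo $t^{r+1}$ with differential $c$. Theorem 3.1, with $e=1$, gives an exact solution congruent to it modulo $t^2$. This solution also has differential $c$.

For Theorem 4.3, write $\gamma=\sum_i\gamma_ib_i$ with $\gamma_i\in C\otimes\mathbb K[[t]]$. Treat $t$ in the structure constants as one more unknown $y_0$. Then (1) becomes a system of degree at most $k+2$ in $ms+1$ unknowns. The hypothesis gives a solution $x=(t,\gamma(t))$ modulo $t^r$.

At $x(0)$, the Jacobian with respect to $\gamma$ is the map $\beta\mapsto\delta\beta+[\gamma,\beta]$ on $C\otimes S/tS$. For the filtration by powers of $\mathfrak m$, its associated graded map is $\delta\otimes1$. So its kernel has dimension at most $hs$. The full Jacobian therefore has rank at least $(ms+1)-(hs+1)$.

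Theorem 3.1 gives an exact solution $(w_0(t),\tilde\gamma(t))$ congruent to $x$ modulo $t^2$. Since $w_0\equiv t\pmod{t^2}$, there is a series $\phi\equiv t\pmod{t^2}$ with $w_0(\phi(t))=t$. Then $\sum_i\tilde\gamma_i(\phi(t))\,b_i$ solves (1) over $S$. It is congruent to $\gamma$ modulo $t^2S\subset\mathfrak m^2$, so its differential is $a$. ∎

## 5. Remaining questions

The natural final statement is that order $2^{O(m)}$ suffices for every $h$. I have proved this only for $h=O(\sqrt m)$. In general the bound is $2^{O(m^2)}$. The loss comes from Lemma 4, which may triple the degree at each of $h$ steps, and I do not know whether it can be avoided.

For Lie algebras of dimension $n$, the logarithm of the optimal order lies between a positive multiple of $n$ and $n^6$. Its exact growth is not determined here. No bound is claimed for bases of Krull dimension two or more.
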